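\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\fs{{\rm fs}}

\title{Forbidden submatrices and repeatedly shattered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a $k\times \ell$ zero-one matrix $F$, let $\fs(m,F)$ be the largest number of columns in a zero-one matrix with $m$ rows, no repeated column, and no submatrix equal to $F$. Anstee and F\"uredi (1986) and Frankl, F\"uredi, and Pach (1987) conjectured that $\fs(m,F)=O(m^k)$.

We show that the conjectured exponent is correct for every $F$. More precisely, we prove that $\fs(m,F)=O\big(m^k(\log m)^{1-1/k}(\log\log m)^{1/k}\big)$. For $k\ge 3$, this improves an earlier bound of $m^{5k/3-1+o(1)}$.

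We prove the conjecture in full, with no extra factor, for all matrices $F$ with two rows and for all matrices $F$ with at most one $1$ in each column.
\end{abstract}

\section{Introduction}

A zero-one matrix is {\em simple} if its columns are pairwise distinct. A matrix $M$ {\em contains} a matrix $F$ if $F$ can be obtained from $M$ by deleting rows and columns, without permuting the remaining ones. Otherwise, $M$ {\em avoids} $F$. All matrices in this note have entries $0$ and $1$.

Let $\fs(m,F)$ denote the maximum number of columns in a simple matrix with $m$ rows that avoids $F$. If $F$ is a single column of length $k$, then the lemma of Sauer \cite{Sa}, Shelah \cite{Sh}, and Vapnik and Chervonenkis \cite{VC} gives $\fs(m,F)\le \sum_{i<k}\binom{m}{i}=O(m^{k-1})$. Anstee and F\"uredi \cite{AF} and Frankl, F\"uredi, and Pach \cite{FFP} conjectured that, however many columns $F$ has, the exponent rises by at most one.

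\begin{conjecture}\label{conj}
For every $k\times\ell$ matrix $F$, there is a constant $C=C(F)$ such that $\fs(m,F)\le Cm^k$.
\end{conjecture}

The bound $O(m^{2k-1})$ was proved in \cite{FFP}, and Anstee \cite{An} lowered the exponent by an amount that depends on $k$ and $\ell$. The strongest general estimates we know of are due to M\'eroueh \cite{Me}, who showed that
\[\fs(m,F)\le m^{2+o(1)}\ \ \mbox{for } k=2,\qquad\mbox{and}\qquad \fs(m,F)\le m^{5k/3-1+o(1)}\ \ \mbox{for } k\ge 3.\]
For various special matrices, the conjecture was verified in \cite{AC, AF, FFP}.
\smallskip

A standard construction shows that the exponent $k$ cannot be lowered. Let $F$ be the $k\times \ell$ all-ones matrix, where $2\le \ell\le m$. Classify the $(k+1)$-element subsets of $[m]=\{1,\ldots,m\}$ by their sum modulo $m$, and keep the $\ell-1$ largest classes. No $k$-element set lies in two members of the same class, so the characteristic vectors of the sets we kept form a matrix that avoids $F$. Hence,
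\begin{equation}\label{lower}
\fs(m,F)\ge \frac{\ell-1}{m}\binom{m}{k+1}=\frac{\ell-1}{k+1}\binom{m-1}{k}.
\end{equation}

Our first result settles Conjecture~\ref{conj} for $k=2$. By (\ref{lower}), it is tight up to an absolute constant factor for $2\le \ell\le m$.

\begin{theorem}\label{two}
For integers $\ell\ge 1$ and $m\ge 2$, every simple matrix with $m$ rows and more than $4\ell m^2$ columns contains every $2\times\ell$ matrix $F$. In other words,
\[\fs(m,F)\le 4\ell m^2.\]
\end{theorem}

For $k\ge 3$, we do not obtain the full conjecture. We determine the exponent, and the factor that remains is smaller than $\log m$. Logarithms are binary throughout.

\begin{theorem}\label{main}
For integers $k,\ell,m\ge 2$ and every $k\times\ell$ matrix $F$, we have
\[\fs(m,F)\le 16\,\ell m^k\log(8\ell m^k).\]
Moreover, there is a constant $C=C(k,\ell)$ such that, for all $m\ge 4$,
\[\fs(m,F)\le C\,m^k(\log m)^{1-1/k}(\log\log m)^{1/k}.\]
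\end{theorem}

We can remove the extra factor altogether when the columns of $F$ are sparse. This covers, for example, any matrix formed by writing permutation matrices side by side.

\begin{theorem}\label{sparse}
For integers $k,m\ge 2$, let $F$ be a $k\times\ell$ matrix with at most one $1$ in every column, or with at most one $0$ in every column. Then
\[\fs(m,F)\le 2\ell m^k.\]
\end{theorem}

We identify a simple matrix with $m$ rows and $N$ columns with a sequence $A_1,\ldots,A_N$ of distinct subsets of $[m]$. An {\em interval} is a nonempty set of consecutive indices in $[N]$. An interval $I$ {\em shatters} a set $T\subseteq[m]$ if every subset of $T$ equals $A_t\cap T$ for some $t\in I$. We call the sequence {\em $(k,\ell)$-free} if no $k$-element set is shattered by each of $\ell$ pairwise disjoint intervals.

If a matrix avoids some $k\times \ell$ matrix $F$, then its sequence is $(k,\ell)$-free. Indeed, given $\ell$ such intervals, we could find the $j$th column of $F$ in the $j$th interval, for every $j$. This observation goes back to \cite{FFP} and also underlies \cite{An, Me}. To get the bound $O(m^{2k-1})$, one cuts the sequence into intervals of length $O(m^{k-1})$ and finds a shattered $k$-element set in each. We will use intervals of all lengths at once.
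\smallskip

We borrow a strategy from the work of Fox, Pach, and Suk \cite{FPS} on sunflowers in set systems of bounded VC-dimension. They sort the elements of the ground set by frequency. By averaging, few elements are frequent, and on a small set one can count traces. What remains is an instance of the same problem with a logarithmically smaller parameter.

In the proof of Theorem~\ref{main}, the objects we sort are the sets of size less than $k$, and the frequency of such a set is the number of shattered $k$-element sets containing it. The frequent sets are few. Each of the others confines the problem to a ground set of size $O(\log m)$, on which we count traces. To apply this dichotomy, we need to attach a small set to each column. This is done by Lemma~\ref{nested}, a hierarchical form of the Sauer-Shelah lemma, which is the main new tool and already gives the first bound in Theorem~\ref{main}. For Theorems~\ref{two} and~\ref{sparse}, it suffices to attach to each column its least frequent pattern, where frequency is measured lexicographically.
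\smallskip

We prove Theorem~\ref{two} in Section~\ref{sec2}, Theorem~\ref{main} in Section~\ref{sec3}, and Theorem~\ref{sparse} in Section~\ref{sec4}. Section~\ref{sec5} discusses what is left open. The constants have not been optimized.

\section{Two rows--Proof of Theorem~\ref{two}}\label{sec2}

Let $A_1,\ldots,A_N$ be distinct subsets of $[m]$. We say that $A_u$ {\em agrees} with $A_t$ on a set $S$ if $A_u\cap S=A_t\cap S$. For $t\in [N]$ and $S\subseteq[m]$, let $w_t(S)$ be the zero-one word with positions $u=t+1,\ldots,N$ which has a $1$ in position $u$ exactly when $A_u$ agrees with $A_t$ on $S$. We say that $S$ is {\em at least as rare as $S'$ at $t$} if $w_t(S)\le w_t(S')$ in the lexicographic order.

The next two lemmas will be used again in Section~\ref{sec4}.

\begin{lemma}\label{rare}
Let $s\in S$ and $y\notin S$, and suppose that $S$ is at least as rare as $S'=(S\setminus\{s\})\cup\{y\}$ at $t$. Suppose also that, for some $u>t$, the set $A_u$ agrees with $A_t$ on $S$ but not on $\{y\}$. Then there is an index $v$ with $t<v<u$ such that $A_v$ agrees with $A_t$ on $S'$ but not on $\{s\}$.
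\end{lemma}

\begin{proof}
In position $u$, the word $w_t(S)$ has a $1$ and the word $w_t(S')$ has a $0$. Let $v\le u$ be the first position in which the two words differ. Since $w_t(S)\le w_t(S')$, in position $v$ the former has a $0$ and the latter has a $1$. Thus $v\ne u$, and $A_v$ agrees with $A_t$ on $S'$ but not on $S$. The disagreement must occur at $s$, the only element of $S\setminus S'$.
\end{proof}

A sequence of indices $u_0<u_1<\cdots$ is {\em $y$-alternating} if, for every $j$, the element $y$ belongs to exactly one of $A_{u_j}$ and $A_{u_{j+1}}$.

\begin{lemma}\label{alt}
Let $S\subseteq [m]$ be nonempty, and let $Q\subseteq[N]$ be a set of at least $2\ell m$ indices such that all sets $A_t$, $t\in Q$, agree on $S$. Then, for some $y\notin S$, there is a $y$-alternating sequence $u_0<u_1<\cdots<u_{2\ell}$ in $Q$.
\end{lemma}

\begin{proof}
There are at least $2\ell m-1>(2\ell-1)(m-1)$ pairs of consecutive members of $Q$. For each pair, the two corresponding sets differ in some element outside $S$. Therefore, some $y\notin S$ occurs in this way for at least $2\ell$ pairs. These pairs cut $Q$ into at least $2\ell+1$ maximal runs on which the membership of $y$ is constant. Pick one index from each of the first $2\ell+1$ runs.
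\end{proof}

Theorem~\ref{two} follows from the next statement. The idea of naming a set by one extremal element is reminiscent of the compression schemes of size one for classes of VC-dimension $1$; see \cite{BD}.

\begin{theorem}\label{twofree}
Every $(2,\ell)$-free sequence of distinct subsets of $[m]$, $m\ge2$, has at most $4\ell m^2$ terms.
\end{theorem}

\begin{proof}
For each $t\in[N]$, choose $s\in[m]$ for which the word $w_t(\{s\})$ is lexicographically smallest, and give $t$ the label $(s,A_t\cap\{s\})$. There are $2m$ possible labels. If $N>4\ell m^2$, then at least $2\ell m$ indices receive the same label $(s,P)$. By Lemma~\ref{alt}, they include a $y$-alternating sequence $u_0<\cdots<u_{2\ell}$ for some $y\ne s$.

Fix $0\le j<2\ell$, and apply Lemma~\ref{rare} with $S=\{s\}$, $t=u_j$, and $u=u_{j+1}$. We obtain an index $v_j$ with $u_j<v_j<u_{j+1}$ such that $A_{v_j}$ agrees with $A_{u_j}$ on $\{y\}$ but not on $\{s\}$. It follows that, for each $0\le i<\ell$, the four sets
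\[A_{u_{2i}},\qquad A_{v_{2i}},\qquad A_{u_{2i+1}},\qquad A_{v_{2i+1}}\]
have four different intersections with $\{s,y\}$. Thus, each of the $\ell$ pairwise disjoint intervals $[u_{2i},u_{2i+2}-1]$ shatters $\{s,y\}$, a contradiction.
\end{proof}

\section{Any number of rows--Proof of Theorem~\ref{main}}\label{sec3}

Again, let $A_1,\ldots,A_N$ be distinct subsets of $[m]$, and assume that $N\ge2$. For $T\subseteq[m]$, define the function $x_T:[N]\to\mathbb R$ by setting $x_T(t)=1$ if $T\subseteq A_t$, and $x_T(t)=0$ otherwise. Writing $x_i=x_{\{i\}}$, we have $x_T=\prod_{i\in T}x_i$. A family $\mathcal B$ of $|I|$ subsets of $[m]$ is a {\em basis for} the interval $I$ if the restrictions to $I$ of the functions $x_T$, $T\in\mathcal B$, form a basis of $\mathbb R^I$.

The following lemma is the usual step in the linear algebra proof of the Sauer-Shelah lemma; see \cite{FP, Sm}.

\begin{lemma}\label{shrink}
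Let $\mathcal B$ be a basis for an interval $I$. Then each $T\in\mathcal B$ can be replaced by a subset of $T$ so that the resulting family is a basis for $I$, and all of its members are shattered by $I$.
\end{lemma}

\begin{proof}
Suppose that some $T\in \mathcal B$ is not shattered by $I$. Choose $P\subseteq T$ such that $A_t\cap T\ne P$ for all $t\in I$. The function
\[\prod_{i\in P}x_i\prod_{i\in T\setminus P}(1-x_i)\]
vanishes on $I$. Expanding the product, we see that on $I$, the function $x_T$ is a linear combination of the functions $x_{T'}$ with $T'\subsetneq T$. Since $x_T$ is not in the span of the other basis functions on $I$, the same is true of one of these $x_{T'}$. Replacing $T$ by $T'$, we get another basis for $I$. The sum of the sizes of the members has decreased, so after finitely many such steps every member is shattered.
\end{proof}

Define a rooted binary tree $\mathcal T$ of intervals as follows. The root is $[N]$. Each interval with at least two elements is cut into two intervals whose sizes differ by at most one, and these are its children. The leaves are the singletons. The internal nodes lie on $h=\lceil\log N\rceil$ levels, and the intervals on any one level are pairwise disjoint.

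Pajor's form \cite{Pa} of the Sauer-Shelah lemma says that an interval $I$ shatters at least $|I|$ sets. So the indices in $I$ can be assigned distinct shattered sets. We show that this can be done for all nodes of $\mathcal T$ in a consistent way. The splitting of a basis in the proof is the familiar determinant argument for exchanging several vectors at once; compare \cite{Gr}.

\begin{lemma}\label{nested}
One can choose a set $T(t,I)\subseteq[m]$ for every $I\in\mathcal T$ and every $t\in I$ so that the following hold.
\begin{enumerate}
\item[(a)] The set $T(t,I)$ is shattered by $I$.
\item[(b)] For every $I$, the sets $T(t,I)$, $t\in I$, are distinct and form a basis for $I$.
\item[(c)] If $J$ is a child of $I$ and $t\in J$, then $T(t,J)\subseteq T(t,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, going down the tree, we construct for each node $I$ a basis $\mathcal B_I$ for $I$ whose members are shattered by $I$.

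Since the sets $A_t$ are distinct, $\prod_{i\in A_t}x_i\prod_{i\notin A_t}(1-x_i)$ is the indicator function of $\{t\}$. Hence, the functions $x_T$ span $\mathbb R^{[N]}$, and there is a basis for $[N]$. Apply Lemma~\ref{shrink} to it, and call the result $\mathcal B_{[N]}$.

Suppose that $\mathcal B_I$ has been defined, and let $J$ and $J'$ be the children of $I$. The square matrix $\big(x_T(t)\big)_{T\in\mathcal B_I,\,t\in I}$ is nonsingular. Consider the Laplace expansion of its determinant along the columns indexed by $J$. Some term of the expansion is nonzero. This means that there is a partition $\mathcal B_I=\mathcal C\cup\mathcal C'$ in which $\mathcal C$ is a basis for $J$ and $\mathcal C'$ is a basis for $J'$. Apply Lemma~\ref{shrink} to $\mathcal C$ and to $\mathcal C'$, and call the results $\mathcal B_J$ and $\mathcal B_{J'}$. By construction, there is a bijection $\varphi_I$ from the disjoint union of $\mathcal B_J$ and $\mathcal B_{J'}$ to $\mathcal B_I$ which maps every set to a superset of itself.

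Now go back up the tree. For a leaf $\{t\}$, let $T(t,\{t\})$ be the unique member of $\mathcal B_{\{t\}}$. If $J$ is a child of $I$ and $t\in J$, let $T(t,I)$ be the image of $T(t,J)\in\mathcal B_J$ under $\varphi_I$. By induction, $t\mapsto T(t,I)$ is a bijection from $I$ to $\mathcal B_I$ for every node $I$. Properties (a), (b), and (c) follow.
\end{proof}

From now on, assume that $k,\ell,m\ge 2$ and that our sequence is $(k,\ell)$-free. Call a set $S\subseteq[m]$ {\em small} if $|S|<k$. For a small set $S$ and an interval $I$, define the {\em frequency} of $S$ in $I$ by
\[f(S,I)=\big|\{K\subseteq [m]:\ S\subseteq K,\ |K|=k,\ \mbox{and $I$ shatters $K$}\}\big|.\]
Note that $f(S,I)\le f(S,I')$ whenever $I\subseteq I'$.

\begin{lemma}\label{average}
For each small set $S$, let $\mathcal I_S$ be a family of pairwise disjoint intervals. Then
\[\sum_{S}\sum_{I\in\mathcal I_S}f(S,I)\le 2(\ell-1)m^k.\]
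\end{lemma}

\begin{proof}
A $k$-element set $K$ has fewer than $2^k$ small subsets $S$. For each of them, at most $\ell-1$ members of $\mathcal I_S$ shatter $K$. So the sum is at most $2^k(\ell-1)\binom{m}{k}\le 2(\ell-1)m^k$.
\end{proof}

Applying Lemma~\ref{average} to each level of $\mathcal T$, we obtain
\begin{equation}\label{total}
\sum_{I}\sum_S f(S,I)\le 2h(\ell-1)m^k,
\end{equation}
where $I$ runs over the internal nodes and $S$ over the small sets.
\smallskip

Fix sets $T(t,I)$ as in Lemma~\ref{nested}. Call an index $t$ {\em exceptional} if $T(t,[N])$ is small. By (b), there are at most $\sum_{i<k}\binom mi\le m^k$ exceptional indices.

Let $t$ be any other index. Along the path from the root to the leaf $\{t\}$, the sets $T(t,I)$ decrease, by (c). They end with $\emptyset$, because a singleton shatters no other set. Hence, there is a unique internal node $I_t$ on this path, with child $J_t\ni t$, such that
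\[|T(t,I_t)|\ge k>|T(t,J_t)|.\]
Put $S_t=T(t,J_t)$. We record two properties of the pair $(S_t,I_t)$.

\begin{enumerate}
\item[(i)] We have $f(S_t,I_t)\ge 1$. Indeed, there is a $k$-element set $K$ with $S_t\subseteq K\subseteq T(t,I_t)$, and $I_t$ shatters $K$ by (a).
\item[(ii)] Any given pair $(S,I)$ equals $(S_t,I_t)$ for at most two indices $t$. Indeed, by (b), there is at most one such index in each child of $I$.
\end{enumerate}

These properties give the first bound in Theorem~\ref{main}.

\begin{theorem}\label{onelog}
For $k,\ell,m\ge2$, every $(k,\ell)$-free sequence of distinct subsets of an $m$-element set has at most $16\,\ell m^k\log(8\ell m^k)$ terms.
\end{theorem}

\begin{proof}
By (i), (ii), and (\ref{total}), and since $1\le h\le 2\log N$, we have
\[N\le m^k+2\sum_I\sum_S f(S,I)\le m^k+4h(\ell-1)m^k\le 8\ell m^k\log N.\]
Write $X=8\ell m^k$, so that $N/\log N\le X$. The function $z/\log z$ is increasing for $z\ge 3$. Its value at $z=2X\log X$ is at least $X$, because $2X\log X\le X^2$. Therefore, $N\le 2X\log X$.
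\end{proof}

For the second bound, we separate the pairs $(S,I)$ by frequency and apply Theorem~\ref{onelog} on much smaller ground sets.

\begin{theorem}\label{sublog}
For $k,\ell\ge 2$, there is a constant $C=C(k,\ell)$ such that, for $m\ge4$, every $(k,\ell)$-free sequence of distinct subsets of $[m]$ has at most $Cm^k(\log m)^{1-1/k}(\log\log m)^{1/k}$ terms.
\end{theorem}

\begin{proof}
Below, $C_1,C_2,C_3$ depend only on $k$ and $\ell$. By Theorem~\ref{onelog}, we have $h\le C_1\log m$. Set
\[\Delta=\left(\frac{\log m}{\log\log m}\right)^{1/k},\]
so that $1\le\Delta\le\log m$. We count the non-exceptional indices $t$ in two groups.

\medskip

\noindent\emph{Case 1:} $f(S_t,I_t)>\Delta$. By (\ref{total}), there are at most $2h(\ell-1)m^k/\Delta$ pairs $(S,I)$ with $I$ internal and $f(S,I)>\Delta$. By (ii), the number of indices in this case is at most
\begin{equation}\label{frequent}
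\frac{4C_1\ell\, m^k\log m}{\Delta}.
\end{equation}

\medskip

\noindent\emph{Case 2:} $f(S_t,I_t)\le\Delta$. For each small set $S$, let $\mathcal I_S$ consist of the inclusion-maximal nodes $I\in\mathcal T$ with $1\le f(S,I)\le\Delta$. The members of $\mathcal I_S$ are pairwise disjoint. By (i), for each index $t$ in this case, $I_t$ is contained in a member of $\mathcal I_{S_t}$.

Fix $S$ and $I\in\mathcal I_S$, and let $d=f(S,I)$. We bound the size of the set $Q(S,I)$ of non-exceptional indices $t$ with $S_t=S$ and $I_t\subseteq I$. Let $U$ be the union of the $d$ sets of size $k$ which contain $S$ and are shattered by $I$. Then $k\le |U|\le kd$.

We claim that $T(t,I)\subseteq U$ for every $t\in Q(S,I)$. By (c), we have $S\subseteq T(t,I_t)\subseteq T(t,I)$, and so $|T(t,I)|\ge k$. Since $|S|<k$, every element of $T(t,I)$ lies in a $k$-element set $K$ with $S\subseteq K\subseteq T(t,I)$. By (a), $I$ shatters $K$, so $K\subseteq U$. This proves the claim.

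By (b), the functions $x_{T(t,I)}$, $t\in Q(S,I)$, are linearly independent on $I$. By the claim, their values at $u\in I$ depend only on the trace $A_u\cap U$. Consequently,
\[|Q(S,I)|\le\big|\{A_u\cap U:\ u\in I\}\big|.\]
Choose one index $u\in I$ for each of these traces, and list the traces in the order of the chosen indices. This is a sequence of distinct subsets of $U$. It is $(k,\ell)$-free, because disjoint intervals of it extend to disjoint intervals of the original sequence. Theorem~\ref{onelog} now gives
\[|Q(S,I)|\le 16\,\ell (kd)^k\log\big(8\ell(kd)^k\big)\le C_2\,d^k\log(2d)\le C_2\,\Delta^{k-1}\log(2\Delta)\,f(S,I).\]
Summing over all $S$ and $I\in\mathcal I_S$ and using Lemma~\ref{average}, we find that the number of indices in this case is at most
\begin{equation}\label{infrequent}
2C_2\,\ell\, m^k\Delta^{k-1}\log(2\Delta).
\end{equation}

\medskip

Finally, add (\ref{frequent}), (\ref{infrequent}), and the number of exceptional indices. Since $\log(2\Delta)\le 2\log\log m$, we obtain
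\[N\le C_3\,m^k\left(\frac{\log m}{\Delta}+\Delta^{k-1}\log\log m\right)=2C_3\,m^k(\log m)^{1-1/k}(\log\log m)^{1/k}.\qedhere\]
\end{proof}

The columns of a simple matrix that avoids a $k\times\ell$ matrix form a $(k,\ell)$-free sequence. So Theorems~\ref{onelog} and~\ref{sublog} together prove Theorem~\ref{main}.

\section{Sparse columns--Proof of Theorem~\ref{sparse}}\label{sec4}

Interchanging the symbols $0$ and $1$ in $F$ does not change $\fs(m,F)$. We may therefore assume that every column of $F$ has at most one $0$. Let $A_1,\ldots,A_N$ be distinct subsets of $[m]$ with $N>2\ell m^k$. We show that the corresponding matrix contains $F$.

At most $\sum_{i\le k-2}\binom mi\le m^{k-1}$ of the sets $A_t$ have fewer than $k-1$ elements. For every other $A_t$, label $t$ by a $(k-1)$-element subset $S\subseteq A_t$ for which $w_t(S)$ is lexicographically smallest. More than $(2\ell m-1)m^{k-1}$ indices are labeled, and there are at most $m^{k-1}$ labels. Hence, at least $2\ell m$ indices have the same label $S$.

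By Lemma~\ref{alt}, these indices include a $y$-alternating sequence of length $2\ell+1$ for some $y\notin S$. From it we can select indices
\[t_1<u_1<t_2<u_2<\cdots<t_\ell<u_\ell\]
such that $y\in A_{t_j}$ and $y\notin A_{u_j}$ for every $j$. Put $K=S\cup\{y\}$, and fix $j$. We have
\[A_{t_j}\cap K=K\qquad\mbox{and}\qquad A_{u_j}\cap K=K\setminus\{y\}.\]
For each $s\in S$, the set $K\setminus\{s\}$ is a $(k-1)$-element subset of $A_{t_j}$, so $S$ is at least as rare as $K\setminus\{s\}$ at $t_j$. By Lemma~\ref{rare}, there is an index $v$ with $t_j<v<u_j$ and $A_v\cap K=K\setminus\{s\}$.

Thus, in the rows indexed by $K$, the interval $[t_j,u_j]$ exhibits every column of length $k$ with at most one $0$. In particular, it exhibits the $j$th column of $F$. These $\ell$ intervals are disjoint and in increasing order, so the matrix contains $F$. \qed

\section{Concluding remarks}\label{sec5}

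Conjecture~\ref{conj} is now known to hold for $k\le2$, and up to a factor $o(\log m)$ for every $k$. Removing this factor remains open, already for $k=3$.

Nothing is lost by working with $(k,\ell)$-free sequences. Let $F$ consist of $\ell$ consecutive copies of a $k\times 2^k$ matrix that lists all columns of length $k$. Then every $(k,\ell)$-free sequence avoids $F$. So Conjecture~\ref{conj} is equivalent to the assertion that $(k,\ell)$-free sequences of distinct subsets of $[m]$ have length $O(m^k)$, for all fixed $k$ and $\ell$. In view of Theorems~\ref{twofree} and~\ref{onelog}, we expect the dependence on $\ell$ to be linear. By (\ref{lower}), this would be best possible.

\begin{conjecture}
For every $k\ge 3$, there is a constant $C=C(k)$ such that, for all $\ell,m\ge 2$, every $(k,\ell)$-free sequence of distinct subsets of $[m]$ has at most $C\ell m^k$ terms.
\end{conjecture}

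The proof of Theorem~\ref{sublog} is wasteful in Case 2. There, the traces on $U$ are counted separately for each pair $(S,I)$, at a cost of roughly $d^{k-1}$ for each shattered $k$-element set containing $S$. If this overlap could be reduced to a constant, one could take $\Delta=\log m$ and iterate, as in \cite{FPS}. The extra factor would then drop to $2^{O(\log^* m)}$, where $\log^*$ is the iterated logarithm.

\end{document}
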